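\documentclass[aps,nofootinbib,twocolumn,floatfix]{revtex4-1}
\usepackage{amssymb,amsmath,bm}

\begin{document}
\allowdisplaybreaks[2]

\title{Quark angular momentum from an exact three-quark lensing relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Estimates of quark angular momentum from the Sivers asymmetry rest on a lensing
relation between the Sivers function and the generalized parton distribution $E$.
Such relations have been derived for two-body bound states, and the usual one is
known to fail for three quarks. We show that for three quarks a weighted transverse
moment of the Sivers function is exactly proportional to $E(x,0,0)$, with the
flavor-independent lensing function $\alpha_s\beta^2(2-x)^2/(3M^2)$. This holds for
one-gluon exchange and for all light-front wave functions made of $S$ and $P$ waves
with a common Gaussian width $\beta$, whatever their dependence on momentum
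fractions, helicities and flavors. The weight is unique, and no lensing function
remains to be fitted. We extend the reconstruction of $E$ to superpositions of
Gaussians, and we show that no state-independent relation survives the addition of
a gluon.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we derive, for a nucleon made of three quarks, the relation needed to
obtain quark angular momenta from the Sivers function $f_{1T}^\perp$~\cite{Sivers}.
The strategy is due to Bacchetta and Radici~\cite{BR}, who had to postulate the
relation and fit its form. We find that a different transverse moment of
$f_{1T}^\perp$ must be used, and that the form is then calculable.

According to Ji's sum rule~\cite{Ji}, partons of species $a$ with momentum fraction
$\langle x\rangle^a$ carry the angular momentum
\begin{equation}
2J^a=\langle x\rangle^a+\int_0^1dx\,x\,E^a(x),
\label{e:Ji}
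\end{equation}
where $E^a(x)\equiv E^a(x,0,0)$ is the forward limit of a generalized parton
distribution. This function is not directly measurable. The magnetic moments fix
its valence integrals, $\kappa^u=1.673$ and $\kappa^d=-2.033$ if strangeness is
neglected.

Let $M$ be the nucleon mass and
$f_{1T}^{\perp(m)}=\int d^2k\,(k^2/2M^2)^m f_{1T}^\perp$. Building on Burkardt's
picture of chromodynamic lensing~\cite{Blens}, Ref.~\cite{BR} assumed at a low scale
\begin{equation}
f_{1T}^{\perp(0)a}(x)=-\frac{K}{(1-x)^\eta}\,E^a(x),
\label{e:old}
\end{equation}
and fitted $K$ and $\eta$ along with the Sivers functions. The central values were
$J^u=0.229$ and $J^d=-0.007$ at $4$~GeV$^2$, with an unquantified error from the
choice of functional forms.

The support for Eq.~\eqref{e:old} comes from models with a single
spectator~\cite{BH,LS,MMG}. In that setting, relations are also known for higher
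moments~\cite{MMG} and for multiple gluon exchange~\cite{GS}. Pasquini, Rodini and
Bacchetta~\cite{PRB} showed that factorizing $f_{1T}^{\perp(1)}$ into a lensing
function and an impact-parameter density requires the spectators to share the
exchanged momentum in proportion to their momentum fractions. A gluon attached to
one of two spectator quarks cannot do this. To our knowledge, no exact relation has
been found beyond two bodies (see Ref.~\cite{Review} for a review).

Our main result is such a relation. Consider any three-quark wave function with $S$
and $P$ waves and a Gaussian transverse profile of width $\beta$, as specified in
Eq.~\eqref{e:wf} below, and treat the final-state interaction as one-gluon exchange.
Define
\begin{equation}
\hat f^a(x)=\int d^2k\,\frac{k^2}{2M^2}\,
e^{k^2/[\beta^2x(2-x)]}\,f_{1T}^{\perp a}(x,k^2).
\label{e:hat}
\end{equation}
Then, for $q=u,d$ and $0<x<1$,
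\begin{equation}
\hat f^q(x)=-L_0\,(2-x)^2\,E^q(x),\qquad L_0=\frac{\alpha_s\beta^2}{3M^2}.
\label{e:main}
\end{equation}
We assume neither diquark clustering nor $SU(6)$ symmetry, and the amplitudes are
arbitrary functions of the momentum fractions. The obstruction of Ref.~\cite{PRB} is
avoided because, for these states, the $k$ dependence of the Sivers function records
the momentum fraction of the spectator that absorbed the gluon.

The improvement concerns the relation on which the method rests. We perform no new
fit, and so we offer no numbers to compete with the lattice values
$J^{u+\bar u}=0.239(14)(21)$ and $J^{d+\bar d}=0.025(11)(12)$ at
$4$~GeV$^2$~\cite{ETMC}. Throughout, ``exact'' means exact for the stated wave
functions at first order in $\alpha_s$.

\section{Deriving the relation}

We first allow any finite set of Fock components. Each has a wave function that is a
vector in helicity, flavor and color space, and depends on fractions $x_i$ and
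transverse momenta $\bm k_i$ with $\sum x_i=1$ and $\sum\bm k_i=0$. We take
\begin{equation}
\begin{gathered}
\Psi=\Bigl(A+\sum_i\bm B_i\cdot\bm k_i\Bigr)R,\\
R\propto e^{-\mathcal K/2\beta^2},\qquad \mathcal K=\sum_i\frac{k_i^2}{x_i},
\end{gathered}
\label{e:wf}
\end{equation}
where $R^2$ integrates to one over the transverse momenta. The amplitudes $A$ and
$\bm B_i$ are arbitrary functions of the fractions, compatible with the quantum
numbers of the nucleon. The Gaussian is the customary one~\cite{Gauss}. For three
quarks, in the classification of Ref.~\cite{JMY}, each of
$\psi^{(1)},\psi^{(3)},\psi^{(4)},\psi^{(5)}$ is a free function of the fractions
times $R$. The two structures quadratic in the $\bm k_i$ are omitted.

Let the nucleon move along $+z$ with light-front polarization along $+x$. We write
$\bm r_{ij}=i(\partial/\partial\bm k_i-\partial/\partial\bm k_j)$ for the transverse
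separation of two partons and $T_i$ for their color generators. We use two known
results. First, $E^a/2M$ is the dipole moment of the impact-parameter
density~\cite{Bimpact}. Since the impact parameter of parton $i$ is
$\sum_jx_j\bm r_{ij}$,
\begin{equation}
E^a(x)=2M\Bigl\langle\sum_{i\in a}\sum_{j\ne i}x_j\,r_{ij}^y\,
\delta(x-x_i)\Bigr\rangle .
\label{e:E}
\end{equation}
Second, at the one-gluon level the future-pointing gauge link of the struck parton
$i$ multiplies $\Psi$ by the Coulomb factor
$1+i\alpha_s\sum_{j\ne i}T_i\cdot T_j\ln|\bm r_{ij}|$~\cite{BJY,Bcorr}. The Fourier
transform of $\ln r$ is $-2\pi/\ell^2$, so the momentum density changes by
\begin{equation}
\frac{\alpha_s}{\pi}\sum_{j\ne i}\int\frac{d^2\ell}{\ell^2}\,
\mathrm{Im}\bigl[\Psi^\dagger(k)\,T_i\cdot T_j\,\Psi(k')\bigr].
\label{e:oge}
\end{equation}
Here $\bm k_i'=\bm k_i-\bm\ell$, $\bm k_j'=\bm k_j+\bm\ell$, and the other momenta are
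unchanged. This is the overlap used for three quarks in Ref.~\cite{PY}. Its
spin-dependent part, integrated over the spectators at $x_i=x$, $\bm k_i=\bm k$ and
summed over $i\in a$, equals $f_{1T}^{\perp a}\,k^y/M$.

Burkardt expressed the first moment of the Sivers function through color
correlations of parton pairs~\cite{Bcorr}. For the states~\eqref{e:wf}, we now
express the whole function through the pair distribution
\begin{equation}
D^a(x,x')=-\Bigl\langle\sum_{i\in a}\sum_{j\ne i}T_i\cdot T_j\,r_{ij}^y\,
\delta(x-x_i)\,\delta(x'-x_j)\Bigr\rangle ,
\label{e:D}
\end{equation}
which we take to be absolutely integrable.

For nucleon helicity $\pm\frac12$, the parton helicities add up to $\pm\frac12$ in
$A$, and to $\mp\frac12$ or $\pm\frac32$ in $\bm B_i$. The operators above conserve
parton helicities. Hence the terms that depend on the transverse polarization are
precisely the interferences of $A$ with $\bm B_i$. At fixed fractions, and for a
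Hermitian color-flavor matrix $O$, the reality of $R$ gives
\begin{equation}
\langle O\,\bm r_{ij}\rangle=-\mathrm{Im}\bigl[A^\dagger O(\bm B_i-\bm B_j)\bigr].
\label{e:sep}
\end{equation}
This vector points along $y$ by reflection symmetry. The interference part of
$\mathrm{Im}[\Psi^\dagger(k)O\Psi(k')]$ is
\begin{multline}
R(k)R(k')\sum_l\mathrm{Im}[A^\dagger O\bm B_l]\cdot(\bm k_l'-\bm k_l)\\
=R(k)R(k')\;\bm\ell\cdot\langle O\,\bm r_{ij}\rangle .
\label{e:int}
\end{multline}
The amplitudes therefore enter the Sivers function only through $D^a$.

For the remaining integrals we introduce
\begin{equation}
\Lambda^2=\beta^2x(1-x),\quad v=\frac{k^2}{\Lambda^2},\quad
\omega=\frac{x'}{(1-x)(x+x')}.
\end{equation}
The variable $\omega$ rises from $0$ to $1$ as $x'$ goes from $0$ to $1-x$. With
$\bar k=(k+k')/2$, the parallelogram identity for $\mathcal K$ gives
\begin{equation}
R(k)R(k')=R^2(\bar k)\,e^{-\ell^2/(4\omega\Lambda^2)} .
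\label{e:par}
\end{equation}
The minimum of $\mathcal K$ at fixed $\bm k_i$ is $k_i^2/[x(1-x)]$. Integrating
$R^2(\bar k)$ over the spectators thus leaves a normalized Gaussian in
$\bm k-\bm\ell/2$ with mean square $\Lambda^2$, and
\begin{multline}
\frac{k^y}{M}f_{1T}^{\perp a}=-\frac{\alpha_s}{\pi^2\Lambda^2}\int dx'\,D^a(x,x')\\
\times\int d^2\ell\,\frac{\ell^y}{\ell^2}
\exp\Bigl[-\frac{(\bm k-\bm\ell/2)^2}{\Lambda^2}
-\frac{\ell^2}{4\omega\Lambda^2}\Bigr].
\end{multline}
The exponent equals $-v/(1+\omega)-(\bm\ell-\bm\ell_0)^2/c$, where
$\bm\ell_0=2\omega\bm k/(1+\omega)$ and $c=4\omega\Lambda^2/(1+\omega)$. By Gauss's
law in two dimensions,
\begin{equation}
\int d^2\ell\,\frac{\bm\ell}{\ell^2}\,e^{-(\bm\ell-\bm\ell_0)^2/c}
=\pi c\,\frac{\bm\ell_0}{\ell_0^2}\bigl(1-e^{-\ell_0^2/c}\bigr).
\end{equation}
Since $c\,\bm\ell_0/\ell_0^2=2\Lambda^2\bm k/k^2$ and
$\ell_0^2/c=\omega v/(1+\omega)$, we obtain
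\begin{equation}
f_{1T}^{\perp a}=-\frac{2\alpha_sM}{\pi k^2}\int dx'\,D^a(x,x')
\bigl[e^{-v/(1+\omega)}-e^{-v}\bigr].
\label{e:rep}
\end{equation}

The Sivers function is thus a Laplace transform of $D^a$, in which each spectator
fraction has its own slope. The exponential in Eq.~\eqref{e:hat} is $e^{p_0v}$ with
$p_0=(1-x)/(2-x)$. Because $p_0<\frac12\le1/(1+\omega)$, the following integral
converges:
\begin{multline}
\int_0^\infty dv\,e^{p_0v}\bigl[e^{-v/(1+\omega)}-e^{-v}\bigr]\\
=\frac{(2-x)^2\,\omega}{1-(1-x)\omega}=\frac{(2-x)^2}{x(1-x)}\,x' .
\end{multline}
The integrand is nonnegative, so the $k$ and $x'$ integrations can be interchanged.
For any Fock content we find
\begin{equation}
\hat f^a(x)=-\frac{\alpha_s\beta^2}{M}\,(2-x)^2\int dx'\,x'\,D^a(x,x').
\label{e:general}
\end{equation}
In a three-quark singlet $T_i\cdot T_j=-\frac23$ for every pair, and
Eqs.~\eqref{e:E} and \eqref{e:D} give
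\begin{equation}
E^q(x)=3M\int dx'\,x'\,D^q(x,x').
\label{e:ED}
\end{equation}
Together with Eq.~\eqref{e:general}, this proves Eq.~\eqref{e:main}.

The weight has a simple meaning. The mean impulse from one spectator is proportional
to the displacement of the pair divided by its mean square size in the $S$ wave,
$(1/x+1/x')/\beta^2$. The growing exponential undoes the smearing associated with the
term $1/x$. What remains is proportional to $x'$, which is the weight of that
spectator in the center of momentum.

The ordinary moments also follow from Eq.~\eqref{e:rep}. With $m\ge1$,
\begin{align}
f_{1T}^{\perp(0)a}&=-2\alpha_sM\int dx'\,D^a\,\ln(1+\omega),
\label{e:m0}\\
f_{1T}^{\perp(m)a}&=-2\alpha_sM\,(m-1)!\,\Bigl(\frac{\Lambda^2}{2M^2}\Bigr)^m
\nonumber\\
&\qquad\times\int dx'\,D^a\,\bigl[(1+\omega)^m-1\bigr].
\label{e:mm}
\end{align}
For a quark and a single spectator we have $\omega=1$ and $T_i\cdot T_j=-\frac43$.
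Every moment is then proportional to $E$, and Eq.~\eqref{e:m0} reduces to
Eq.~\eqref{e:old} with $\eta=1$ and $K=\frac43\alpha_s\ln2$. For three quarks,
instead, only the moment~\eqref{e:hat} works.

To prove this we need test states. We regard the $S$-wave amplitudes $A_\pm$ of the
two nucleon helicities as a linear map $A$ on the nucleon spinor, and set
\begin{equation}
\Psi=\Bigl[A-i\sum_i\delta_i\,A\,(\sigma^xk_i^y-\sigma^yk_i^x)\Bigr]R .
\label{e:test}
\end{equation}
The Pauli matrices act on that spinor, and the $\delta_i$ are real numbers or real
symmetric color matrices. These states respect $J_z$ conservation, reflection
symmetry and isospin. Equation~\eqref{e:sep} becomes
\begin{equation}
\langle O\,r_{ij}^y\rangle=\mathrm{Re}\bigl[A_+^\dagger O(\delta_i-\delta_j)A_+\bigr].
\label{e:shift}
\end{equation}
If $A$ is supported where the quark fractions are strictly ordered,
antisymmetrization only adds copies that do not interfere.

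Take $A$ concentrated near three distinct fractions $(x,x',x'')$ and displace only the
second quark. Then $D^q(x,\cdot)$ is concentrated near $x'$. Let $w(v)$ be a weight
whose Laplace transform converges absolutely for $p>\frac12$. If
$\int d^2k\,w\,f_{1T}^{\perp q}$ is the same multiple of $E^q(x)$ in all these states,
then
\begin{equation}
G(p)=\int_0^\infty\frac{dv}{v}\,w(v)\,(e^{-pv}-e^{-v}),\qquad p=\frac1{1+\omega},
\end{equation}
must be proportional to $x'$ for $\frac12<p<1$. But $-G'(p)$ is the Laplace transform
of $w$ and determines it. Hence $w\propto v\,e^{p_0v}$, as in Eq.~\eqref{e:hat}.

The usual moments can even have the wrong sign. Choose $(x,x',x'')=(0.3,0.1,0.6)$, so
that $\omega=\frac5{14}$ and $\frac{20}{21}$ for the two spectators. Let their mean
separations $r_{ij}^y$ from the struck quark be $-3\delta$ and $\delta$, with
$\delta>0$. Then $E^q\propto-0.3+0.6$ is positive. The integrals in
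Eqs.~\eqref{e:m0} and \eqref{e:mm} (for $m=1$) are proportional to
$-3\ln\frac{19}{14}+\ln\frac{41}{21}$ and $-\frac5{42}$, which are both negative. So
$f_{1T}^{\perp(0)q}$ and $f_{1T}^{\perp(1)q}$ have the same sign as $E^q$, although
every pair attracts.

The reconstruction of $E^q$ does not require a single Gaussian. For three quarks, let
$R\propto\int d\nu(\tau)\,e^{-\tau\mathcal K/2}$, where $\nu$ is a known positive
measure with compact support in $(0,\infty)$. Equations~\eqref{e:int} and
\eqref{e:ED} are unchanged. For the term $(\tau,\tau')$ in $R(k)R(k')$, we replace
Eq.~\eqref{e:par} by
\begin{multline}
\tau\mathcal K(k)+\tau'\mathcal K(k')
=(\tau+\tau')\,\mathcal K\Bigl(\frac{\tau k+\tau'k'}{\tau+\tau'}\Bigr)\\
+\frac{\tau\tau'}{\tau+\tau'}\,\frac{\ell^2}{x(1-x)\,\omega}.
\end{multline}
After rescaling $\bm\ell$, this term gives Eq.~\eqref{e:rep} with
$\beta^2\to2/(\tau+\tau')$ and $\omega\to\omega\tau'/\tau$, times a positive factor
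that depends only on $\tau$ and $\tau'$. The kernel of $f_{1T}^{\perp(m)q}$ is
therefore still a polynomial in $\omega$ of degree exactly $m$, with no constant term.
The first $N$ moments then form an invertible triangular system for
\begin{equation}
U_m^q(x)=\int dx'\,\omega^m D^q(x,x'),\qquad m=1,\dots,N.
\end{equation}
Since $(1-x)\omega=x'/(x+x')$, we have $x'=x\sum_{m\ge1}[(1-x)\omega]^m$, and
Eq.~\eqref{e:ED} becomes
\begin{equation}
E^q(x)=3Mx\sum_{m\ge1}(1-x)^m\,U_m^q(x).
\label{e:series}
\end{equation}
The error after $N$ terms is at most $3M(1-x)^N\int dx'\,x'|D^q|$. For each such
profile, $E^q(x)$ is thus a flavor-independent linear functional of the Sivers
function at the same $x$.

\section{Results for quark and gluon total angular momenta}

We return to the Gaussian profile and define
\begin{equation}
I_n^q=\int_0^1dx\,\frac{x^n}{(2-x)^2}\,\hat f^q(x).
\end{equation}
For a three-quark nucleon, Eq.~\eqref{e:main} gives $I_0^q=-L_0\kappa^q$, and
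Eq.~\eqref{e:Ji} becomes
\begin{equation}
2J^q=\langle x\rangle^q+\kappa^q\,\frac{I_1^q}{I_0^q}.
\label{e:J}
\end{equation}
The coupling has dropped out. The width $\beta$ is fixed by the unpolarized
distribution, which for the states~\eqref{e:wf} is $e^{-v}$ times a linear function of
$v$. The second magnetic moment is left over as a test,
\begin{equation}
I_0^u/I_0^d=\kappa^u/\kappa^d=-0.823 .
\end{equation}

By its definition, $\sum_aD^a(x,x')$ is antisymmetric in $x$ and $x'$, so its integral
against a symmetric function vanishes. The function $xx'$ gives $I_1^u+I_1^d=0$. Hence
Eq.~\eqref{e:J} satisfies $J^u+J^d=\frac12$ identically, as it must~\cite{BHMS},
whereas Eq.~\eqref{e:old} does not enforce the spin sum rule. The function
$\Lambda^2\omega=\beta^2xx'/(x+x')$ gives the Burkardt sum rule~\cite{Bsum},
$\sum_a\int dx\,f_{1T}^{\perp(1)a}=0$. Its higher powers give further sum rules for
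the states~\eqref{e:wf}, with any Fock content. By Eq.~\eqref{e:mm}, the first of them
is
\begin{equation}
\sum_a\int_0^1dx\,\Bigl[M^2f_{1T}^{\perp(2)a}-\beta^2x(1-x)f_{1T}^{\perp(1)a}\Bigr]=0 .
\end{equation}

The weight in Eq.~\eqref{e:hat} emphasizes large $k$, especially at small $x$, so it
is useful to know what low moments alone imply. Suppose that $D^q(x,\cdot)$ does not
change sign. Then $\omega D^q/U_1^q$ is a probability density, and by
Eq.~\eqref{e:mm} the mean of $\omega$ with this density is
\begin{equation}
\bar\omega=\frac{2M^2f_{1T}^{\perp(2)q}}{\Lambda^2f_{1T}^{\perp(1)q}}-2 .
\end{equation}
By Eq.~\eqref{e:series}, the ratio $-L_0E^q/f_{1T}^{\perp(1)q}$ is the mean of the
convex function $1/[1-(1-x)\omega]$. Jensen's inequality and the chord over
$0\le\omega\le1$ give
\begin{equation}
\frac{1}{1-(1-x)\bar\omega}\le-\frac{L_0E^q(x)}{f_{1T}^{\perp(1)q}(x)}
\le1+\frac{1-x}{x}\,\bar\omega .
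\end{equation}
For example, equal sharing of the momentum corresponds to $x=\frac13$ and
$\bar\omega=\frac34$. At these values the ratio lies between $2$ and $\frac52$, so two
moments fix $L_0E^q$ to $\pm11\%$.

We now turn to gluons. Equation~\eqref{e:general} still holds, but the color factors
in $D^a$ are no longer a common number. Reference~\cite{BR} inferred $E^g=0$, and from
it $J^g=0.215$, under the hypothesis of a vanishing gluon Sivers function. This
inference fails already for a $qqqg$ state.

The color singlets of $qqqg$ span two dimensions. On this space the quark color
transpositions $P_{ij}$ are real, symmetric and traceless, with
$P_{12}+P_{13}+P_{23}=0$. The product of two distinct ones has trace $-1$. The Fierz
identity and color neutrality give
\begin{equation}
T_1\cdot T_2=\tfrac12P_{12}-\tfrac16,\qquad T_3\cdot T_g=\tfrac12P_{12}-1,
\end{equation}
and cyclic permutations. In Eq.~\eqref{e:test}, let $A_+$ pair two orthonormal color
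vectors, with equal weights, with two orthogonal helicity configurations. One may take
a gluon of helicity $+1$ with the quarks $\uparrow\downarrow\downarrow$ and
$\downarrow\uparrow\downarrow$. Color matrices are then averaged with
$\frac12\mathrm{tr}$. We choose
\begin{equation}
\delta_g=\delta,\qquad
(\delta_1,\delta_2,\delta_3)=-2\delta\,(P_{23},P_{13},P_{12}).
\end{equation}
It follows that
\begin{align}
\tfrac12\mathrm{tr}\,[T_1\cdot T_2\,(\delta_1-\delta_2)]&=0,\nonumber\\
\tfrac12\mathrm{tr}\,[T_3\cdot T_g\,(\delta_3-\delta_g)]&=-\delta+\delta=0,\\
\tfrac12\mathrm{tr}\,[\delta_g-\delta_3]&=\delta ,\nonumber
\end{align}
and likewise for the other pairs. All $D^a$ vanish, and so do all quark and gluon
Sivers functions, at every $x$ and $k$. Yet Eq.~\eqref{e:E} gives
$E^g=2M\delta\,(1-x)\,g_S(x)$, where $g_S$ is the gluon density of the $S$ wave.
Reversing $\delta$ reverses $E^g$ and leaves the Sivers and unpolarized distributions
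unchanged. No choice of moment or lensing function can therefore extend
Eq.~\eqref{e:main} to all $qqqg$ states.

This example uses displacements that depend on color. Suppose instead that
Eq.~\eqref{e:shift} holds with $\delta_i=\delta^a(x_i)$, one bounded real function for
each species. Using $\sum_jT_jA_+=0$, we find
\begin{equation}
\sum_a\int dx\,dx'\,\delta^a(x)\,D^a(x,x')
=\sum_c\Bigl\|\sum_i\delta_iT_i^cA_+\Bigr\|^2 ,
\label{e:pos}
\end{equation}
where the norm includes the integral over fractions and the sum over Fock components.
Now let two sets of displacements, with the same $A$, give the same Sivers functions.
Their difference has $U_m^a=0$ for all $m\ge1$ by Eq.~\eqref{e:mm}, and hence $D^a=0$.
By Eq.~\eqref{e:pos}, the operators $\sum_i\delta_iT_i^c$ built from the difference
annihilate $A_+$. So do their repeated commutators, which span all
$\sum_i\delta_i^mT_i^c$. Partons with a common value of $\delta_i$ therefore form a
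color singlet.

If $A$ never factorizes into singlet clusters, the difference is a common translation,
which drops out of Eq.~\eqref{e:E}. Under these additional assumptions, the Sivers
functions and the $S$-wave amplitudes determine $J^a$ for quarks, antiquarks and
gluons alike. A meson cloud is the typical exception, since displacing it changes $E$
without exerting a mean color force.

We close with the range of validity. Like Eq.~\eqref{e:old}, our relations refer to a
low starting scale. Evolution generates power tails in $k$, for which the
integral~\eqref{e:hat} diverges. In a fit one should therefore use
Eq.~\eqref{e:rep} as the initial condition, parametrize $D^q$, and read $E^q$ from
Eq.~\eqref{e:ED}. We have not estimated the corrections from multiple gluon exchange,
from higher partial waves, or from unequal $S$- and $P$-wave profiles. The $qqqg$
example shows that the error from higher Fock components cannot be bounded with the
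Sivers functions alone.

\end{document}
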